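\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\usepackage[width=5.8in,height=8.7in,centering]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{The nine Apollonian kingdoms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Apollonian packings, Lorentzian lattices, topograph, Schmidt arrangements}
\subjclass[2020]{Primary: 52C26, 11H56, Secondary: 11E12, 52C17}

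\begin{document}

\begin{abstract}
Stange recovered the integral Apollonian circle packings from the bases of $\ZZ[i]^2$. We extend her bijection to every even Lorentzian lattice, and decide when the resulting sphere packings fill space. The answer is a Euclidean property of a sublattice of corank one. Finitely many lattices have this property, and exactly $31$ of them are maximal. Space-filling packings occur in dimension $d$ if and only if $d\le 11$. In its original form, the bijection holds for exactly nine lattices, in dimensions $2,3,4,5,6,8$ and $9$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Three mutually tangent circles are determined by their three points of contact. In \cite{St1}, Stange turned this remark into arithmetic, taking Conway's topograph \cite{Co} as her model. Call a primitive vector of $\ZZ[i]^2$, taken up to units, a \emph{lax vector}, and call three lax vectors a \emph{superbasis} if each two of them are a basis. Label the edges of a tetrahedron so that every face carries a superbasis, and glue all such tetrahedra along matching faces. The result is her \emph{Apollonian kingdom}. Her Main Bijection identifies its components with the tangency graphs, or \emph{palaces}, of the Apollonian packings made of images of $\RR$ under $\PGL_2(\ZZ[i])$.

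There are two assertions here. One is a dictionary between bases and tangencies. The other is that, by walking from tangency to tangency, one finds enough circles to fill the plane. Where else are they true?

Replace a vector $z\in\ZZ[i]^2$ by the Hermitian matrix $zz^*$. The integral Hermitian matrices form an even lattice of signature $(3,1)$. Lax vectors become its primitive null vectors, bases become pairs with inner product $-1$, and Gaussian circles become \emph{roots}, that is, vectors of norm $2$. These notions make sense in any even lattice $\Lambda$ of signature $(d+1,1)$, where a root $r$ describes a ball $B_r$ in the sphere $S^d$. We define a kingdom $\cK(\Lambda)$ by joining two roots when their average is a lax vector. The \emph{colour} of $r$ is its class modulo $2\Lambda$, and its \emph{lax lattice} is $N_r=r^\perp\cap\Lambda$. A packing is \emph{complete} if it covers almost all of $S^d$.

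\begin{definition}
An even lattice $N$ of signature $(d,1)$ is \emph{Euclidean} if, for every timelike $x\in N\otimes\RR$, there is a non-zero null vector $u\in N$ with
\[
(x,u)^2\le -2(x,x).
\]
\end{definition}

The name refers to the Euclidean algorithm, which this inequality allows us to run. The remaining terms in the next theorem are defined in Section \ref{sec:defs}.

\begin{theorem}[Main Bijection]\label{thm:main}
Let $\Lambda$ be any even lattice of signature $(d+1,1)$, with $d\ge2$. The map $r\mapsto B_r$ gives the following correspondences.
\begin{center}
\begin{tabular}{l|l|l}
Kingdom $\cK(\Lambda)$ & Lattice meaning & Sphere packing meaning\\ \hline\hline
vertex & root $r$ & ball $B_r$\\ \hline
edge at $r$ & lax vector of $N_r$ & tangency within a packing\\ \hline
triangle (wall) & superbasis & tangent triple of one colour\\ \hline
$(d+2)$-clique (chamber) & ultrabasis & Descartes configuration\\
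 & & of one colour\\ \hline
component (palace) & & $\Lambda$-Apollonian packing
\end{tabular}
\end{center}
The packing containing $B_r$ is complete if $N_r$ is Euclidean. Otherwise it misses a non-empty open set.
\end{theorem}

So the dictionary always survives. Completeness is rare, and we can say how rare. An even lattice is \emph{maximal} if it has no proper even overlattice of finite index.

\begin{theorem}\label{thm:class}
Over all $d\ge 2$, there are only finitely many Euclidean lattices. Each has finite index in a maximal one, and the maximal ones are the $31$ lattices $U\oplus L$ with $L$ in Table \ref{tab}. In particular, Euclidean lattices of signature $(d,1)$ exist if and only if $d\le 11$.
\end{theorem}

Stange's own construction can also be copied word for word, with complete graphs on $d+2$ vertices in place of tetrahedra. Write $\cA(\Lambda)$ for the graph obtained by gluing these along their triangles.

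\begin{theorem}[The nine kingdoms]\label{thm:nine}
The following are equivalent.
\begin{enumerate}
\item The graph $\cA(\Lambda)$ is non-empty, and each of its components is the edge-labelled palace of a complete packing.
\item The lattice $\Lambda$ is $U\oplus E_6$, or $U\oplus E_8$, or
\[
U\oplus A_1\oplus L\quad\text{with}\quad L=A_1,\,A_2,\,A_3,\,A_4,\,A_5,\,E_7\text{ or }E_8 .
\]
\end{enumerate}
For these lattices, $\cA(\Lambda)$ is a union of components of $\cK(\Lambda)$.
\end{theorem}

Stange's theorem is the case $U\oplus A_1\oplus A_1$. The next case gives Soddy's packing, and $U\oplus E_8$ is the lattice of Hermitian matrices over the integral octonions. Here is a consequence in which neither lattices nor symmetry are assumed.

\begin{corollary}\label{cor:odd}
Let $d\ge2$. A complete packing of $S^d$ with connected tangency graph, all of whose inversive distances are odd integers, exists if and only if $d\le11$. There is one containing $d+2$ mutually tangent balls if and only if $d\in\{2,3,4,5,6,8,9\}$.
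\end{corollary}

In Section \ref{sec:schmidt} we show that $d\le 11$ is also necessary for completeness in the higher-dimensional analogues of the Schmidt arrangements, whose spheres need not come from roots.

The closest earlier work is in low dimensions. Stange extended her picture to imaginary quadratic fields other than $\QQ(\sqrt{-3})$, and proved that the Schmidt arrangement is connected exactly when the ring of integers is Euclidean \cite{St2,St3}. Our $\Lambda$-Apollonian packings are modelled on her $K$-Apollonian packings, and our open gaps play the part of her ghost circles. Rickards and Stange treat the Eisenstein case \cite{RS}. Sheydvasser classified the tangency-connected arrangements in $S^3$ coming from a class of quaternion orders \cite{Sh}. Litman and Sheydvasser \cite{LS} conjectured that completeness is equivalent to a Euclidean property for certain orders with $d\le 4$; they proved this for $d=2$, and obtained partial results for $d=3,4$. A related question for Clifford orders is \cite[Question 4.6]{BDHP}.

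Packings from Lorentzian lattices and reflection groups have been studied by many authors \cite{Mx,KN,KK,BL}, and Chen describes the tangency graphs of Boyd--Maxwell packings \cite{Ch}. The packings in Theorem \ref{thm:nine} are known: see Baragar \cite{Ba1,Ba3} for $d\ge4$, and Maxwell \cite{Mx}. What is new is the criterion valid in every dimension, and the proof that the lists above are exhaustive.

\section{A kingdom for every lattice: the terms of the Main Bijection}\label{sec:defs}

\subsection{Balls and palaces}

Throughout, $d\ge2$, the lattice $\Lambda$ is even of signature $(d+1,1)$, and $V=\Lambda\otimes\RR$. The \emph{norm} of $x$ is $x^2=(x,x)$. A vector is \emph{timelike}, \emph{null} or \emph{spacelike} according as its norm is negative, zero or positive. Fix one of the two closed convex cones making up $\{x^2\le0\}$, and call it $C$. For $x,y\in C$ we have
\begin{equation}\label{eq:cs}
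(x,y)\le-\sqrt{x^2y^2},
\end{equation}
with equality only if $x$ and $y$ are proportional.

The null rays of $C$ form the sphere $S^d$, and its timelike rays form hyperbolic space $\HH^{d+1}$. A spacelike vector $r$ defines an open ball $B_r=\{\xi\in S^d:(\xi,r)>0\}$, and a hyperplane $r^\perp$ in $\HH^{d+1}$, its \emph{mirror}. If $r^2=s^2=2$, then
\[
B_r\cap B_s=\emptyset\iff r+s\in C,\qquad B_s\subseteq B_r\iff s-r\in C .
\]
Disjoint balls have \emph{inversive distance} $-(r,s)/2$. They are tangent when $r+s$ is null and non-zero, and then $r+s$ is the point of contact. Their closures are disjoint when $r+s$ is timelike.

A \emph{packing} is a set of open balls, any two of which are tangent or have disjoint closures. Its \emph{palace} is its tangency graph, with each edge labelled by the point of contact. A \emph{Descartes configuration} consists of $d+2$ mutually tangent balls.

We write $U$ for the even unimodular lattice of signature $(1,1)$, and $\gen{n}$ for the lattice generated by a vector of norm $n$. Juxtaposition denotes orthogonal sum. For all $n\ge1$, $D_n$ is the lattice of vectors in $\ZZ^n$ with even sum, so that $D_1=\gen4$ and $D_2=A_1A_1$.

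\subsection{Two kingdoms}

\begin{definition}
A \emph{lax vector} is a primitive null vector of $\Lambda$ lying in $C$. Two lax vectors form a \emph{basis} if their inner product is $-1$, and three form a \emph{superbasis} if each two form a basis. An \emph{ultrabasis} is a labelling of the edges of a complete graph on $d+2$ vertices by distinct lax vectors, such that two labels form a basis exactly when their edges meet. It is considered up to isomorphism of labelled graphs.
\end{definition}

\begin{definition}
The graph $\cK(\Lambda)$ has the roots of $\Lambda$ as vertices. Two roots $r,s$ are joined, by an edge labelled $u$, if $r+s=2u$ for a lax vector $u$. The graph $\cA(\Lambda)$ is obtained from the disjoint union of all ultrabases by identifying triangles that carry the same three labels.
\end{definition}

If $u$ is a lax vector, then $2u-r$ is a root exactly when $(u,r)=0$. So the edges at $r$ correspond to the lax vectors of $N_r$. Adjacent roots have the same colour. Moreover $u-r$ is a root, and the reflection in it is an automorphism of $\cK(\Lambda)$ which exchanges $r$ and $2u-r$. Hence the vertices of a component have isometric lax lattices.

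We say that a root $t$ \emph{separates} $B_r$ and $B_s$ if $B_s\subsetneq B_t\subsetneq B_{-r}$.

\begin{definition}
A \emph{$\Lambda$-Apollonian packing} is a set of balls $B_r$ of one colour which is maximal subject to the following conditions: it is a packing, its palace is connected, and no root of that colour separates two of its balls.
\end{definition}

These packings are integral. If a lax vector $u$ is placed at infinity, then the curvature of $B_r$ is $-(r,u)$, up to a common scale.

\subsection{The Gaussian case}

Let $\Lambda\cong U\oplus A_1A_1$ be the lattice of Hermitian $2\times2$ matrices over $\ZZ[i]$, with norm $-2\det$. Its lax vectors are the matrices $zz^*$ with $z$ primitive, and $(zz^*,ww^*)=-|\det(z,w)|^2$. So bases and superbases have the same meaning as in \cite{St1}. The group $\PGL_2(\ZZ[i])$ is transitive on bases, and the roots orthogonal to the standard basis describe the real and imaginary axes. Thus the oriented Gaussian circles are the roots whose lax lattice contains a basis.

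Such roots lie in $2\Lambda^*$. If two of them are tangent, their average is a null vector of $\Lambda^*$, and so lies in $\Lambda$ because $\Lambda$ is maximal. Every Descartes quadruple of Gaussian circles therefore has a single colour.

Stange does not require that opposite edges of a tetrahedron fail to form a basis, but for $d=2$ this is automatic. The three differences of opposite labels are spacelike, mutually orthogonal, and orthogonal to the three sums of opposite labels. The sums are therefore proportional. They have mutual inner products $-4$, so each has norm $-4$, and opposite labels have inner product $-2$.

\section{Colours and the dictionary}

Suppose that $r$ and $s=r+2\lambda$ are roots. Then $(r,\lambda)=-\lambda^2$ is even, so
\begin{equation}\label{eq:colour}
s=-mr+2x,\qquad m=-\tfrac12(r,s)\text{ odd},\qquad x\in N_r,\qquad 2x^2=1-m^2 .
\end{equation}
In particular $|(r,s)|\ge2$, so one of the four vectors $\pm r\pm s$ lies in $C$. Spheres of one colour never cross.

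\begin{proposition}\label{prop:components}
The components of $\cK(\Lambda)$ are exactly the palaces of the $\Lambda$-Apollonian packings.
\end{proposition}

\begin{proof}
The mirrors of one colour are disjoint and locally finite, so they cut $\HH^{d+1}$ into convex regions. Let $D(r)$ be the region adjoining $r^\perp$ on the side where $(\cdot,r)<0$. For distinct roots of this colour, $D(r)=D(s)$ holds exactly when $s\ne-r$ and the balls $B_r,B_s$ are disjoint and not separated by a root of the colour.

Suppose $r+s=2u$ is an edge and $t$ separates. Then $s-t$ and $t+r$ are non-zero vectors of $C\cap2\Lambda$ with sum $2u$. By \eqref{eq:cs} both are positive multiples of $u$, which is impossible since $u$ is primitive. So $D$ is constant on a component, and the balls of a component form a packing with no separated pair.

Conversely, let $B_r$ and $B_s$ be tangent and of the same colour. Then $r+s=2ku$ with $u$ a lax vector and $k\ge1$. If $k\ge2$, the root $2u-r$ separates them. So a tangent pair which is not separated is an edge. It follows that each component is the whole palace of its packing, and that any set of balls satisfying the three conditions lies in a single component.
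\end{proof}

\begin{proposition}\label{prop:cliques}
Triangles of $\cK(\Lambda)$ correspond bijectively to superbases, and to tangent triples of one colour. Cliques of size $d+2$ correspond bijectively to ultrabases, and to Descartes configurations of one colour.
\end{proposition}

\begin{proof}
Let $r_1,\dots,r_n$, with $n\ge3$, be mutually tangent and of one colour, and put $u_{ij}=(r_i+r_j)/2\in\Lambda$. For distinct indices, $(u_{ij},u_{ik})=-1$ and $(u_{ij},u_{kl})=-2$. So the $u_{ij}$ are primitive, the $r_i$ form a clique, and its labels are as required. The roots are recovered by
\begin{equation}\label{eq:recover}
r_i=u_{ij}+u_{ik}-u_{jk}.
\end{equation}
For any superbasis, this formula defines three roots with $r_i+r_j=2u_{ij}$.

Now take any ultrabasis. The vectors $p=u_{ik}+u_{jl}$ and $p'=u_{il}+u_{jk}$ have norm at most $-4$, and $(p,p')=-4$. By \eqref{eq:cs}, $p=p'$. This says that the right side of \eqref{eq:recover} is independent of $j$ and $k$, so it defines a clique.
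\end{proof}

This proves the first part of Theorem \ref{thm:main}. We will also need to know where the other balls of a colour lie. From now on, we identify a component with its packing.

\begin{lemma}\label{lem:nest}
Let $T$ be the component of $r$. Let $s\ne-r$ have the colour of $r$, with $B_s\cap B_r=\emptyset$. Then either $B_s$ lies inside a ball of $T$, or its closure is disjoint from the closure of every ball of $T$.
\end{lemma}

\begin{proof}
Let $t\in T$ with $t\ne r$. We cannot have $B_t\subsetneq B_s$, since $s$ would separate $r$ and $t$. We cannot have $B_{-s}\subseteq B_t$, since $B_r\subseteq B_{-s}$. So if $B_s$ lies in no ball of $T$, then $s+t$ is a non-zero vector of $C$ for every $t\in T$. If it were null, say $s+t=2ku$, then $B_s$ would lie in the ball of the neighbour $2u-t$.
\end{proof}

\begin{corollary}\label{cor:inside}
Let $P$ be a packing by balls of one colour, with connected palace, and let $B_r\in P$. Then every ball of $P$ lies inside a ball of the component of $r$.
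\end{corollary}

\begin{proof}
Apply Lemma \ref{lem:nest} successively along a path starting at $B_r$.
\end{proof}

\section{Climbing through the kingdom}

For a lattice $N$ of signature $(d,1)$ and a timelike $x$ in its forward cone, put
\[
\phi(x)=\min\{-(x,u): u\text{ a lax vector of }N\},
\]
with $\phi=\infty$ if there are none. This function is familiar from the theory of Enriques surfaces \cite{CD}. If finite, it is locally the minimum of finitely many linear forms, and so is continuous. The lattice is Euclidean when $\phi(x)^2\le-2x^2$ for all $x$.

Conway's Climbing Lemma shows that a well in the topograph is the lowest point of the whole landscape \cite{Co}. The kingdom is not a tree, but the conclusion still holds. The proof is a peak reduction, of the kind used for Coxeter groups.

\begin{lemma}[Climbing Lemma]\label{lem:climb}
Let $\xi\in C\cap\Lambda$, and define the \emph{height} of a root by $h(t)=-(\xi,t)$. If every neighbour of $r$ is higher than $r$, then so is every other vertex of its component.
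\end{lemma}

\begin{proof}
Suppose a path leads from $r$ to some $t\ne r$ with $h(t)\le h(r)$. Its greatest height $M$ is an integer exceeding $h(r)$. Choose the path to minimize $M$, and then the number of visits to height $M$. Let $b$ be the first vertex of height $M$, preceded by $a$ and followed by $c$. Then $h(a)<M$ and $h(c)\le M$, and minimality gives $a\ne c$.

Let $u,u'$ label the edges $ab$ and $bc$, and put $k=-(u,u')\ge1$. The roots $\alpha=u-b$ and $\alpha'=u'-b$ satisfy
\[
a=b+2\alpha,\qquad c=b+2\alpha',\qquad(\alpha,\alpha')=2-k,\qquad h(\alpha)<0,\qquad h(\alpha')\le0.
\]
If $k\ge4$, then $\alpha+\alpha'$ has norm $8-2k\le0$ and negative inner product with $u+u'$. So it lies in $C$, and $h(\alpha+\alpha')\ge0$, a contradiction.

If $k\le3$, apply the finite group generated by the reflections in $\alpha$ and $\alpha'$ to the edges $ab$ and $bc$. This produces a triangle, a square or a hexagon. Going round it the other way, we pass from $a$ to $c$
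\begin{itemize}
\item directly, if $k=1$;
\item through $b+2\alpha+2\alpha'$, if $k=2$;
\item through $b+4\alpha+2\alpha'$, $b+4\alpha+4\alpha'$ and $b+2\alpha+4\alpha'$, if $k=3$.
\end{itemize}
All the new vertices are lower than $M$, contradicting minimality.
\end{proof}

\begin{proposition}\label{prop:gap}
The set
\[
O_r=\{x-r:\ x\in C\cap r^\perp,\ x^2=-2,\ \phi(x)>2\},
\]
with $\phi$ computed in $N_r$, is an open subset of $S^d$ which meets no ball of the component of $r$.
\end{proposition}

\begin{proof}
The null vectors $\xi=x-r$ with $x^2=-2$ parametrize the complement of the closure of $B_r$, so $O_r$ is open. If $N_r$ has no lax vector, the component is a single vertex. Otherwise rational rays are dense in $S^d$, and it suffices to treat rational points of $O_r$. For these,
\[
-(\xi,r)=2,\qquad-(\xi,2u-r)=-2(x,u)-2>2
\]
for all lax vectors $u\in N_r$. Lemma \ref{lem:climb}, applied to an integral multiple of $\xi$, gives $(\xi,t)<0$ for every $t$ in the component.
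\end{proof}

\begin{proof}[Proof of the Main Bijection, second part]
Let $T$ be the component of $r$. If $N_r$ is not Euclidean, then $O_r$ is non-empty, and we are done. So suppose that $N_r$ is Euclidean.

Let $s$ be as in Lemma \ref{lem:nest}. We claim that $B_s$ lies inside a ball of $T$. If not, then $m=-(s,t)/2$ is at least $3$ for all $t\in T$. Choose $t$ to minimize $m$, and write $s=-mt+2x$ as in \eqref{eq:colour}. The vector $x$ is timelike and lies in $C$. Since $N_t$ is Euclidean, it has a lax vector $u$ with $-(x,u)\le\sqrt{m^2-1}<m$. Then the neighbour $2u-t$ satisfies
\[
-\tfrac12(s,2u-t)=-2(x,u)-m<m,
\]
a contradiction.

The isometries of $\Lambda$ which preserve $C$ and all colours act on $\HH^{d+1}$ with finite covolume \cite{BH}, so the geodesic flow on the quotient is ergodic \cite{Mo}. Hence, for almost every $\xi\in S^d$, some geodesic ray ending at $\xi$ crosses infinitely many mirrors of the colour of $r$. By local finiteness, $\xi$ lies in arbitrarily small balls of this colour. If $\xi$ is outside the closure of $B_r$, the claim places it in a ball of $T$.
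\end{proof}

\section{The Euclidean lattices}\label{sec:euclid}

In this section, $N$ is even of signature $(d,1)$. An even overlattice of a Euclidean lattice is Euclidean, so we begin with maximal lattices. These are the lattices whose discriminant form $q(y)=y^2/2\in\QQ/\ZZ$, on $N^*/N$, is anisotropic. If $N$ is maximal and $e$ is a lax vector, then $(e,N)=\ZZ$. Thus $N=U\oplus L$ with $e\in U$ and $L$ positive definite of rank $d-1$.

Write vectors of $U\oplus L$ as $(a,\lambda,b)$, with norm $\lambda^2-2ab$ and $e=(0,0,1)$. For $x=(a,ap,b)$ and a null vector $u=(m,\mu,n)$, with $a,m>0$, expanding gives
\begin{equation}\label{eq:dist}
-(x,u)=\frac{am}{2}\Bigl(p-\frac\mu m\Bigr)^2-\frac{m}{2a}\,x^2 .
\end{equation}
The lax vectors forming a basis with $e$ are $u_\lambda=(1,\lambda,\lambda^2/2)$, for $\lambda\in L$. The reflection in the root $e-u_\lambda$ exchanges $e$ and $u_\lambda$.

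\begin{table}[ht]
\begin{tabular}{c|l}
$d$ & $L$\\ \hline\hline
2 & $A_1\ (\frac12)$, \ $D_1\ (1)$, \ $\gen6\ (\frac32)$, \ $\gen{12}^{\dagger}$\\[2pt]
3 & $A_2\ (\frac23)$, \ $D_2\ (1)$, \ $D_1A_1\ (\frac32)$, \ $A_2(2)\ (\frac43)$, \ $A_1'$, \ $F^\dagger$\\[2pt]
4 & $D_3\ (1)$, \ $D_2A_1\ (\frac32)$, \ $A_2A_1\ (\frac76)$, \ $A_2'$, \ $D_2'$, \ $A_2\gen6^{\dagger}$\\[2pt]
5 & $D_4\ (1)$, \ $D_3A_1\ (\frac32)$, \ $A_4\ (\frac65)$, \ $A_2A_2\ (\frac43)$, \ $D_3'$\\[2pt]
6 & $D_5\ (\frac54)$, \ $D_4A_1\ (\frac32)$, \ $A_5\ (\frac32)$\\[2pt]
7 & $D_6\ (\frac32)$, \ $E_6\ (\frac43)$\\[2pt]
8 & $E_7\ (\frac32)$\\[2pt]
9 & $E_8\ (1)$\\[2pt]
10 & $E_8A_1\ (\frac32)$, \ $E_8D_1^{\dagger}$\\[2pt]
11 & $E_8D_2^{\dagger}$
\end{tabular}
\medskip
\caption{The maximal Euclidean lattices $U\oplus L$. Fractions and integers following an entry are squared covering radii \cite[Chapter 4]{CS}. Entries marked $\dagger$ need the second part of Lemma \ref{lem:cover}.}\label{tab}
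\end{table}

In the table, $A_2(2)$ is $A_2$ with its form doubled, and $F$ has Gram matrix $\left(\begin{smallmatrix}2&1\\1&8\end{smallmatrix}\right)$. For $R=A_1,A_2,D_2,D_3$, the lattice $R'$ is generated by $R$ and a vector $(g,\sqrt\eta)$ of norm $4$. Here $g$ is a shortest non-zero vector of $A_n^*$, or the vector $(1,0,\dots)$ of $D_n^*$. So $\eta=\frac72,\frac{10}3,3,3$, and the determinants are $7,10,12,12$.

\subsection{Two obstructions}

\begin{lemma}\label{lem:obs}
Let $N=U\oplus L$.
\begin{enumerate}
\item If $q$ takes a value in the interval $(\frac34,1)$ modulo $1$, then $N$ is not Euclidean.
\item Suppose $\lambda\in L$ has $\lambda^2\equiv2\pmod6$, and every vector of $\lambda+3L$ has norm greater than $8$. Then $x=(3,\lambda,(\lambda^2+4)/6)\in N$ has $x^2=-4$ and $\phi(x)\ge3$. In particular, $N$ is not Euclidean.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Some $x=(1,\mu,b)\in N^*$ has $-\frac12<x^2<0$. Since $\phi(x)$ is a positive integer, $\phi(x)^2>-2x^2$.

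(2) We have $-(x,e)=3$. For any other lax vector $u=(m,\mu,n)$, formula \eqref{eq:dist} gives
\[
-(x,u)=\frac{(m\lambda-3\mu)^2+4m^2}{6m}.
\]
This exceeds $2$ for $m=1,2$ by hypothesis, and for $m\ge4$ trivially. It does so for $m=3$ because then $6\mid\mu^2$, so that $\mu\ne\lambda$.
\end{proof}

\begin{proposition}\label{prop:nec}
Every maximal Euclidean lattice appears in Table \ref{tab}. The lattices there are maximal and pairwise non-isometric.
\end{proposition}

\begin{proof}
We use the list of anisotropic finite quadratic forms \cite[Appendix A]{DGNO}. Each is the orthogonal sum of its $p$-parts. For odd $p$, a non-trivial $p$-part is either cyclic of order $p$, with values $j/p$ for $j$ in one square class, or the norm form of $\FF_{p^2}$, with all values $j/p$. There are fifteen non-trivial $2$-parts. They are the discriminant forms of
\[
A_1,\qquad E_7,\qquad D_k\ (1\le k\le7),\qquad D_kA_1\ (k=1,2,3,4,5,7).
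\]

Now apply Lemma \ref{lem:obs}(1). For $p\ge11$ there is a quadratic non-residue below $p/4$: the least one is below $\sqrt p+1$, which suffices for $p\ge29$, and it is $2,2,3,2,5$ for $p=11,13,17,19,23$. So both square classes meet $(3p/4,p)$, and $p$ is excluded. For smaller primes we discard the forms with a value $\frac78$, $\frac45$ or $\frac67$. Here are the survivors, named by lattices, with their non-zero values.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{ll|ll}
$A_1$ & $\frac14$ & $A_2$ & $\frac13$\\
$E_7$ & $\frac34$ & $E_6$ & $\frac23$\\
$D_k\ (1\le k\le6)$ & $\frac12,\frac k8$ & $A_2A_2$ & $\frac13,\frac23$\\
$D_kA_1\ (1\le k\le4)$ & $\frac14,\frac12,\frac34,\frac k8,\frac{k+2}8$ & $A_4$ & $\frac25,\frac35$\\
 & & $A_1'$ & $\frac17,\frac27,\frac47$
\end{tabular}
\end{center}
With the trivial form, which belongs to $E_8$, this makes $18$ forms.

Values at different primes add. A value $\frac13$ forbids values in $(\frac5{12},\frac23)$ at the other primes, and a value $\frac23$ forbids $(\frac1{12},\frac13)$. The form $A_4$ forbids $(\frac3{20},\frac35)$, and in particular cannot be combined with both $E_6$ and $E_7$. The form $A_1'$ forbids each of $\frac14,\frac13,\frac25,\frac12,\frac23,\frac34$, and so combines with nothing. Ten sums remain. Each is the discriminant form of the lattice written under it:
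\begin{center}
\begin{tabular}{c|c|c|c|c}
$A_2+A_1$&$A_2+E_7$&$A_2A_2+E_7$&$A_4+E_7$&$A_4+E_6$\\
$A_2A_1$&$\gen6$&$A_2\gen6$&$A_2'$&$F$\\ \hline
$E_6+E_7$&$E_6+D_3$&$E_6+D_4$&$E_6+D_5$&$E_6+D_6$\\
$A_5$&$\gen{12}$&$A_2(2)$&$D_2'$&$D_3'$
\end{tabular}
\end{center}
We have found the $28$ lattices $L_0$ of rank at most $8$ in Table \ref{tab}.

The discriminant form determines the signature modulo $8$. An even indefinite lattice whose rank is at least $3$, and exceeds by at least $2$ the number of generators of its discriminant group, is determined by its signature and discriminant form \cite[Corollary 1.13.3]{Ni}. Hence $N\cong U\oplus L_0\oplus E_8^k$ for some $k\ge0$.

Suppose $k\ge1$, and write $N=U\oplus E_8\oplus L_1$. The norm modulo $6$ is constant on each class of an even lattice modulo $3$. The lattice $E_8$ has classes of minimal norm $4$, $6$ and $8$. For the last, take a primitive vector $\lambda$ of norm $8$. If it were congruent to a root $\rho$, then $18$ would divide $(\lambda-\rho)^2=10-2(\lambda,\rho)$, forcing $\lambda=-2\rho$.

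If $L_1$ had a class of minimal norm at least $6$, then adding one of these three would give a class as in Lemma \ref{lem:obs}(2). So every class of $L_1/3L_1$ contains a vector of norm at most $4$. The quadratic form on $L_1/3L_1$ is then anisotropic, so $L_1$ has rank $n\le2$. It also has at least $3^n$ vectors of norm at most $4$. Among the first two rows of the table, only $A_1$, $D_1$ and $D_2$ have this many.
\end{proof}

\subsection{The Euclidean algorithm}

A \emph{half-point} of $L$ is a point $\lambda/2$ with $\lambda\in L$ and $4\mid\lambda^2$. Call $L$ \emph{well covered} if every point of $L\otimes\RR$ is within squared distance $\frac32$ of $L$, or within squared distance $\frac12$ of a half-point.

\begin{lemma}\label{lem:cover}
The lattice $N=U\oplus L$ is Euclidean in either of the following cases.
\begin{enumerate}
\item The squared covering radius of $L$ is at most $\frac32$.
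\item The lattice $N$ is maximal, and every $L_1$ with $N\cong U\oplus L_1$ is well covered.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x=(a,ap,b)$ have norm $-2$, with $a=-(x,e)>2$. If $(p-\lambda)^2\le\frac32$, then \eqref{eq:dist} gives $-(x,u_\lambda)\le 3a/4+1/a<a$. If $p$ is within squared distance $\frac12$ of the half-point $\lambda/2$, then the null vector $u=(2,\lambda,\lambda^2/4)$ has $-(x,u)\le a/2+2/a<a$.

Given $x$, choose $e$ to minimize $-(x,e)$: within its orbit under the isometries of $N$ in case (1), and among all lax vectors in case (2). The inequalities show that the minimum is at most $2$.
\end{proof}

\begin{proposition}\label{prop:suff}
All $31$ lattices of Table \ref{tab} are Euclidean.
\end{proposition}

\begin{proof}
The entries with a listed covering radius fall under Lemma \ref{lem:cover}(1).

\emph{The lattices $R'$.} These are stacks of translates of $R$, at spacing $\sqrt\eta$. Let $y\in R\otimes\RR$ have squared distances $\alpha$ and $\beta$ from $R$ and $R+g$. The segment above $y$ between two layers is covered by balls of squared radius $\frac32$ if
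\[
\sqrt{3/2-\alpha}+\sqrt{3/2-\beta}\ge\sqrt\eta .
\]
For $A_1$ and $A_2$ this follows from $\alpha,\beta\le\frac12$ and $\alpha,\beta\le\frac23$ respectively. For $D_2$ and $D_3$, let $t\le\frac12$ be the greatest distance from a coordinate of $y$ to $\ZZ$. One of $\alpha,\beta$ is at most $3t^2$, and the other is at most $(1-t)^2+2t^2$. The resulting lower bound is concave in $t$, and is at least $\sqrt3$ at $t=0$ and $t=\frac12$. So Lemma \ref{lem:cover}(1) applies again.

\emph{The lattices $\gen{12}$, $F$ and $A_2\gen6$.} In each case $L_1\cong L$. This is clear for $\gen{12}$. The only other even binary lattice of determinant $15$ takes the value $q=\frac2{15}$, which $F$ does not. An even ternary lattice of determinant $18$ has a root, by Hermite's bound. Its projection orthogonal to the root has minimum at most $\sqrt{12}<\frac72$, so the lattice contains $A_2$ or $A_1A_1$ primitively. A third basis vector can then be chosen with norm in $6+\{0,\frac23\}$ or $\frac92+\{0,\frac12,1\}$ respectively. Only $6$ is even, and this gives $A_2\gen6$.

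Each of the three has half-points midway between its layers. It suffices to cover the segments from a layer up to that level. For $\gen{12}$ we use $\sqrt{3/2}+\sqrt{1/2}\ge\sqrt3$. For $F$, the layers are translates of $A_1=\ZZ\rho$, and there are half-points at height $\sqrt{15/8}$ above $\pm\rho/4+\ZZ\rho$. We use $1+\sqrt{3/8}\ge\sqrt{15/8}$. For $A_2\gen6$, there are half-points at height $\sqrt{3/2}$ above $\rho/2$, for each root $\rho$. By symmetry, take $y$ in the triangle with vertices $0$, $\rho/2$ and an adjacent deep hole. The function $\sqrt{3/2-y^2}+\sqrt{1/2-(y-\rho/2)^2}$ is concave, and its values at the vertices are $\sqrt{3/2}$, $1+\sqrt{1/2}$ and $\sqrt{5/6}+\sqrt{1/3}$. All are at least $\sqrt{3/2}$.

\emph{The lattices $E_8D_1$ and $E_8D_2$.} Here $L_1$ has rank $n=9$ or $10$. Adjoining the class with $q=\frac12$ gives an odd unimodular lattice, which is $\ZZ^n$ or $E_8\oplus\ZZ^{n-8}$ by \cite{Kn}. So $L_1$ is $D_n$ or $E_8D_{n-8}$. We treat $n=10$. The case $n=9$ follows by setting the last coordinate to zero.

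For $D_{10}$, we may assume that $p_1\ge\dots\ge p_{10}\ge0$ and $p_1+p_2\le1$. Put $b=p_2$, $c=p_9$ and $\sigma=p_1+\dots+p_8$. Then $p_1^2\le p_1-b(1-b)$, and $p_i^2\le(b+c)p_i-bc$ for $2\le i\le8$. Adding these, and using $p_1\le1-b$, we obtain
\[
p^2\le(b+c)(\sigma-3)+\bigl(1+2b^2+2c-6bc+2c^2\bigr).
\]
The last bracket is convex in $c\in[0,b]$. Its end values $1+2b^2$ and $1+2b(1-b)$ are at most $\frac32$. If $\sigma\le3$, then $p^2\le\frac32$. Otherwise, the squared distance from $p$ to the half-point $(\frac12,\dots,\frac12,0,0)$ is $p^2-\sigma+2\le\frac12$.

For $E_8D_2$, let $p=(y;a,a')$, with $y$ in the Voronoi cell of $E_8$, and with $a\ge a'\ge0$ and $a+a'\le1$. Use the standard coordinates on $E_8$. Apply the Weyl group to make $\beta=y_1$ as large as possible, and then to arrange $y_2\ge\dots\ge y_7\ge|y_8|$. Put $\gamma=1-\beta$. We claim that
\begin{equation}\label{eq:e8}
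y^2\le1-2\min(\gamma,\tfrac12)^2 .
\end{equation}
Let $b=y_2\le\min(\beta,\gamma)$, $c=|y_8|$ and $\Sigma=y_2^2+\dots+y_8^2$. The reflection in $\frac12(1,-1,\dots,-1,1)$ does not increase $y_1$, so $y_2+\dots+y_7\le\beta+c$. Therefore
\[
\Sigma\le(b+c)(\beta+c)-6bc+c^2\le\max(b\beta,\,2b\beta-3b^2)\le\max(b\beta,\,\beta^2/3),
\]
by convexity in $c$. If $\gamma\ge\frac12$, this gives $y^2\le2\beta^2\le\frac12$. If $\gamma\le\frac12$, we need $\Sigma\le2\gamma-3\gamma^2$. For $\gamma\le\frac15$ this follows from $\Sigma\le7\gamma^2$. For $\frac15\le\gamma\le\frac12$ it follows from $\Sigma\le\max(\gamma\beta,\beta^2/3)$. This proves \eqref{eq:e8}.

If $a\le\frac12$, then $p^2\le1+\frac12$. Otherwise write $a=\frac12+\delta$, so that $a^2+a'^2\le\frac12+2\delta^2$. If $\delta\le\gamma$, then \eqref{eq:e8} gives $p^2\le\frac32$. If $\delta>\gamma$, it shows that the squared distance from $p$ to the half-point $(1,0,\dots,0;1,0)$ is at most
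\[
2\gamma(1-\gamma)+2(\tfrac12-\delta)^2\le2\delta(1-\delta)+2(\tfrac12-\delta)^2=\tfrac12. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
Only finiteness remains. We follow Voronoi's construction of perfect forms. Let $N$ be Euclidean. Among points with $\phi(x)=1$, choose one for which the lax vectors attaining the minimum span a subspace of greatest dimension.

Suppose that some $y\ne0$ is orthogonal to this subspace. In at least one direction, the line $x+\tau y$ reaches the boundary of the cone, and there $\phi\to0$ because $N$ is Euclidean. At the last point where $\phi=1$, the old vectors still attain the minimum, and so does a new one not orthogonal to $y$. This contradicts the choice of $x$.

So $d+1$ independent lax vectors $u_i$ satisfy $(x,u_i)=-1$. Put $\kappa=-x^2\ge\frac12$. Then $u_i=x/\kappa+y_i$ with $y_i\perp x$ and $y_i^2=1/\kappa$. Hence $0\le-(u_i,u_j)\le2/\kappa\le4$. Since $d\le11$, this bounds $\det N$. There are only finitely many lattices of given rank and determinant.
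\end{proof}

\section{Nine kingdoms}

\begin{proposition}\label{prop:nine}
Suppose that a root $r$ belongs to a chamber of $\cK(\Lambda)$, and that $N_r$ is Euclidean. Then $N_r\cong U\oplus L$ with $L\in\{A_1,\dots,A_5,E_7,E_8\}$, and $\Lambda$ is one of the nine lattices of Theorem \ref{thm:nine}.
\end{proposition}

\begin{proof}
The labels of the $d+1$ edges of the chamber at $r$ have mutual inner products $-1$, so they generate $U\oplus A_{d-1}$. Thus $N_r=U\oplus L$, where $L$ is an even overlattice of $A_{d-1}$. By Theorem \ref{thm:class}, $d\le11$.

The classes of $A_{d-1}^*/A_{d-1}$ have norms $k(d-k)/d$ modulo $2$. For $0<k<d\le11$, this is even only for $(d,k)=(8,4),(9,3),(9,6)$. So the only proper even overlattices are $E_7$ and $E_8$. For $d=7,8,9,10,11$, the lattice $A_{d-1}^*$ has a vector of norm $\frac{12}7,\frac{15}8,\frac{14}9,\frac85,\frac{18}{11}$ respectively. Lemma \ref{lem:obs}(1) then excludes $L=A_{d-1}$.

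Finally, $\ZZ r\oplus N_r$ has index at most $2$ in $\Lambda$. Index $2$ requires a glue vector $r/2+g$, where $g\in L^*/L$ has order $2$ and norm $\frac32$ modulo $2$. This is possible only for $A_5$ and $E_7$, and gives $U\oplus E_6$ and $U\oplus E_8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nine}]
By Proposition \ref{prop:cliques}, there is a label-preserving map $\cA(\Lambda)\to\cK(\Lambda)$ which sends each ultrabasis onto its chamber.

Assume (1), and take a component which is the palace of a complete packing $P$. Every vertex lies on a triangle, and three mutually tangent balls are determined by their points of contact. So $P$ is contained in a component of $\cK(\Lambda)$. That component is complete and contains a chamber. Theorem \ref{thm:main} and Proposition \ref{prop:nine} now give (2).

Assume (2). We first identify the lax lattice $U\oplus L$ of a root in a chamber. As above, $L$ is an even overlattice of $A_{d-1}$. It cannot be $A_7$ or $A_8$: these admit no glue vector, so they would force $|\det\Lambda|=16$ or $18$. Hence $L$ is one of the seven lattices of Proposition \ref{prop:nine}. Each is an irreducible root lattice containing $A_{d-1}$, with squared covering radius at most $\frac32$. Conversely, each of the nine lattices has a root with such a lax lattice.

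Let $T$ be a component of $\cK(\Lambda)$ with this lax lattice. It is complete, by Lemma \ref{lem:cover}. We must show that $T$ is covered by chambers, and that the gluing identifies all copies of each edge and of each vertex. Fix $r\in T$, and write $N_r=U\oplus L$.

Let $u=(a,ap,b)$ be a lax vector of $N_r$ with $a=-(u,e)>0$. By \eqref{eq:dist}, some $\lambda$ has $-(u,u_\lambda)\le3a/4<a$. Replace $e$ by $u_\lambda$ and repeat. We find that $u$ is joined to $e$ by a chain of bases, and is the image of $e$ under an isometry of $N_r$. In other words, any two edges at $r$ are linked by a chain of walls at $r$, and we may assume that any given edge is labelled $e$.

The walls through this edge correspond to the $u_\lambda$, and $u_\lambda,u_\mu$ form a basis exactly when $\lambda-\mu$ is a root. So the chambers through the edge correspond to the $d$-element subsets of $L$ all of whose differences are roots. There is such a subset, because $L\supseteq A_{d-1}$. The Weyl group is transitive on roots, so every pair $\{\lambda,\lambda+\rho\}$, with $\rho$ a root, lies in one. Since the roots generate $L$, every wall through the edge lies in a chamber, and any two chambers through the edge are linked by shared walls through it.

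All copies of the edge are therefore identified. By the chains of walls at $r$, so are all copies of $r$. Hence $\cA(\Lambda)$ maps isomorphically onto the union of these components $T$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:odd}]
For existence, take $\Lambda=\ZZ r\oplus U\oplus L$, with $L$ from Table \ref{tab} or Proposition \ref{prop:nine}. The inversive distances are odd by \eqref{eq:colour}.

Conversely, let $P$ be such a packing, with its balls described by vectors of norm $2$ in $\RR^{d+1,1}$. These vectors span. Indeed, suppose $z\ne0$ is orthogonal to all of them, and put a point of tangency at infinity. Two balls become half-spaces, and the others lie in the slab between them. If $z$ is null, there are no others. Otherwise their centres lie on a hyperplane perpendicular to the walls of the slab, and distant parts of the slab are uncovered.

We have $(r,s)\equiv2\pmod4$ for all $r,s\in P$. So the vectors $(r+s)/2$ have integral inner products and even norms. They generate an even lattice $\Lambda$ of signature $(d+1,1)$, in which $P$ has a single colour. By Corollary \ref{cor:inside}, the component of any $r\in P$ is complete, so $N_r$ is Euclidean and $d\le11$. A Descartes configuration in $P$ is a chamber, by Proposition \ref{prop:cliques}, and then Proposition \ref{prop:nine} applies.
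\end{proof}

\section{Schmidt arrangements as cross-sections}\label{sec:schmidt}

Half of a root is a vector of norm $\frac12$. Shorter vectors also give packings. Let $v$ be a primitive vector of $\Lambda^*$ with $0<v^2<\frac12$. Let $T(v)$ be the smallest set which contains $v$ and is closed under the steps $w\mapsto u-w$, where $u$ is a lax vector orthogonal to $w$.

For example, let $\Lambda$ be the lattice of Hermitian matrices over the integers of an imaginary quadratic field $K$ of discriminant $\Delta<-4$, and let $v$ describe the real line. Then $v^2=2/|\Delta|$, the steps are Stange's immediate tangencies, and $T(v)$ is her $K$-Apollonian packing \cite{St3}.

\begin{theorem}\label{thm:schmidt}
The balls $B_w$, for $w\in T(v)$, form a packing of $S^d$. If $d\ge12$, it misses a non-empty open set.
\end{theorem}

We will realize $T(v)$ inside a cross-section of a kingdom of one dimension higher. The next lemma supplies a gap which meets that cross-section.

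\begin{lemma}\label{lem:prescribe}
Let $M$ be a maximal even lattice of signature $(d+1,1)$, with $d\ge12$. Let $\ell:M\to\ZZ$ be a surjective linear form whose kernel has signature $(d,1)$, and let $n$ be an integer not divisible by $3$. Then the forward cone contains some $x\in M$ with $x^2=-4$, $\phi(x)\ge3$ and $\ell(x)=n$.
\end{lemma}

\begin{proof}
\emph{Step 1: $\ker\ell$ contains $U\oplus E_7$.} By the list of anisotropic forms, the $p$-part of $M^*/M$ needs at most two generators for odd $p$, and at most three for $p=2$. So $M\otimes\ZZ_p$ has a unimodular summand of rank at least $12$; for $p=2$ we use that this rank is even. On this summand, $\ell$ is the pairing with a vector, which lies in a unimodular sublattice of rank at most $2$. Thus $\ker\ell\otimes\ZZ_p$ contains an even unimodular lattice of rank at least $10$. Such a lattice is $U^4$ plus a unimodular lattice representing $-2$. It therefore contains $U^4\oplus\gen{-2}$, which is $U\oplus E_7$ over $\ZZ_p$.

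A lattice represented over $\RR$ and over every $\ZZ_p$ is represented by some lattice in the genus \cite[102:5]{OM}. The lattice $\ker\ell$ is alone in its genus, by the result of Nikulin quoted above. So $M=U\oplus L$, with $E_7\subset L$, and $\ell$ vanishes on $U\oplus E_7$. The complement $J$ of $E_7$ in $L$ has rank $d-7\ge5$, and $2L\subseteq E_7\oplus J$. Hence $\ell$ is non-zero on $J/3J$, and the radical of $J/3J$ has dimension at most $2$.

\emph{Step 2: a class without roots.} Call a class $b\in J/3J$ \emph{useful} if $b^2\equiv2\pmod 6$ and $\ell(b)\not\equiv0\pmod3$. The vectors of norm $2$ span any non-degenerate space over $\FF_3$ of dimension at least $3$, and remain of norm $2$ on adding a radical. So a useful class $b$ exists. Suppose that every useful class contains a root.

If $b^\perp$ contained a totally isotropic plane $I$, then $b+I$ would contain at least six useful classes. Their roots would have mutual inner products congruent to $2$ modulo $3$, and so equal to $-1$. Four such roots have a sum of negative norm, which is impossible. But $b^\perp$ has dimension at least $4$, and it contains such a plane unless it is non-degenerate of dimension exactly $4$.

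So $J/3J$ is non-degenerate of dimension $5$. It then has $81+9\epsilon$ vectors of norm $2$, with $\epsilon=\pm1$, and a hyperplane contains $24$, $30$ or $27+9\epsilon$ of them. This leaves at least $42$ useful classes, while an even lattice of rank $5$ has at most $40$ roots. We conclude that there is a $b\in J$ whose class is useful and has minimal norm at least $8$.

\emph{Step 3: the vector $x$.} Let $\omega=\rho-\rho'$, where $\rho,\rho'$ are roots of $E_7$ with $(\rho,\rho')=-1$. Then $\omega^2=6$, and $\lambda=\omega+b$ has norm $2$ modulo $6$. We check that $(\lambda+3\mu)^2>8$ for every $\mu\in L$. Write $\mu=\mu_1+\mu_2$, with $\mu_1\in E_7^*$ and $2\mu_2\in J$.

If $\mu_1\in E_7$, then $\mu_2\in J$, and the norm is at least $6+8$. Otherwise $w=\omega+3\mu_1$ has norm $\frac32$ modulo $6$. If $w^2=\frac32$, then $(w,\rho)$ and $(w,\rho')$ are multiples of $3$ of absolute value less than $2$, and so vanish. This gives $9\mu_1^2=\frac{15}2$, whereas $\mu_1^2\ge\frac32$. So $w^2\ge\frac{15}2$. Also $2(b+3\mu_2)\in-b+3J$, so $(b+3\mu_2)^2\ge2$. The total again exceeds $8$.

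Replace $\lambda$ by a vector of $\pm\lambda+3L$ with $\ell(\lambda)=n$, and apply Lemma \ref{lem:obs}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:schmidt}]
Adjoin to $V$ an orthogonal vector $y$ of norm $\frac12-v^2$, and put $r=2(v+y)$. Then $r$ is a root of the even lattice $\Lambda'=\Lambda+\ZZ r$, which has signature $(d+2,1)$. We have
\[
\Lambda'=\ZZ r\oplus N',\qquad N'=\{\lambda-(v,\lambda)r:\lambda\in\Lambda\}.
\]
If $w\in T(v)$ is reached in $k$ steps, put $\tilde w=2(w+(-1)^ky)$. The step $w\mapsto u-w$ becomes the edge $\tilde w\mapsto2u-\tilde w$ of $\cK(\Lambda')$. So the $\tilde w$ form a packing $P$ of $S^{d+1}$, of one colour and with connected palace. Since $B_w=B_{\tilde w}\cap S^d$, the $B_w$ form a packing too.

Now let $d\ge12$. Choose a maximal even overlattice $M$ of $N'$, and let $T$ be the component of $r$ in $\cK(\ZZ r\oplus M)$. By Corollary \ref{cor:inside}, each ball of $P$ lies inside a ball of $T$.

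The linear form $f=(\cdot,y)/2y^2$ vanishes on $V$ and has $f(r)=1$. As $v$ is primitive, $f(N')=\ZZ$, and so $f(M)=\frac1j\ZZ$ for some integer $j\ge1$. The kernel of $f$ on $M$ spans the complement of $v$ in $V$. Apply Lemma \ref{lem:prescribe} to $\ell=jf$, with $n\in\{j,j+1\}$ not divisible by $3$. We obtain $x$ with $1\le f(x)\le2$.

The vector $s=2x-3r$ is a root of the same colour as $r$, and $r+s\in C$. The ball $B_s$ contains the point $x/\sqrt2-r$, since their inner product is $6-4\sqrt2>0$. This point lies in $O_r$, because $\phi(x)/\sqrt2>2$. By Proposition \ref{prop:gap} and Lemma \ref{lem:nest}, $B_s$ is disjoint from every ball of $T$.

Finally $|f(s)|\le1$, so the projection of $s$ to $V$ has norm
\[
2-4f(s)^2y^2\ge4v^2>0 .
\]
Thus $B_s\cap S^d$ is a non-empty open ball which meets no $B_w$.
\end{proof}

\section{Afterthoughts}

The first row of Table \ref{tab} has a simple meaning in the plane. If $N_r$ has finite index in $U\oplus\gen{2n}$, then $\Lambda\otimes\QQ$ is the space of Hermitian matrices over $\QQ(\sqrt{-n})$. So complete palaces occur in $\cK(\Lambda)$, for $d=2$, over exactly four fields:
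\[
\QQ(i),\qquad\QQ(\sqrt{-2}),\qquad\QQ(\sqrt{-3}),\qquad\QQ(\sqrt{-6}).
\]
The last is not a Euclidean field. It appears because of the half-points in Lemma \ref{lem:cover}.

The gap at $d=7$ in Corollary \ref{cor:odd} may also be surprising, since Baragar has constructed complete packings of $S^7$ containing Descartes configurations \cite{Ba2}. His packing lies in the integral span of one such configuration, so its inversive distances are odd. By the corollary, its tangency graph is disconnected.

Three matters are left open. We have listed the maximal Euclidean lattices, but not their finitely many Euclidean sublattices. For $v^2<\frac12$, we have proved the dimension bound, but no exact criterion for completeness. Finally, our methods rely on the congruence \eqref{eq:colour}, and do not bound the dimension of an arbitrary complete integral packing with connected palace.

\end{document}
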